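\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\step}[1]{\medskip\par\noindent\textbf{#1}}

\title{Anti-Ramsey numbers of graphs with a linear forest\\ in the decomposition family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-Ramsey number $\AR(n,\F)$ is the largest number of colors in an edge-coloring of $K_n$ with no rainbow member of $\F$. Let $\F^-$ consist of the graphs obtained by deleting one edge from a member of $\F$. We prove an anti-Ramsey analogue of Simonovits' theorem on symmetrical extremal graphs: if the decomposition family of $\F^-$ contains a linear forest, then finitely many symmetric patterns give an extremal coloring for every large $n$. Hence $\AR(n,\F)$ is eventually a quasi-polynomial, and for finite $\F$ an algorithm finds it. This extends a theorem of Yuan and Zhang, in which the decomposition family consists of a single matching. As applications, we determine the anti-Ramsey numbers of the octahedron and of $K_3\vee\overline K_m$, $m\ge3$, for large $n$.
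\end{abstract}

\noindent{\bf Key words:} Anti-Ramsey number; Decomposition family; Linear forest; Symmetrization.

\noindent{\bf AMS Classifications:} 05C35; 05C15.

\section{Introduction}
\subsection{Basic notation and earlier results}

We write $G\vee G'$ for the join of two graphs, $P_h$ for the path on $h$ vertices and $kK_2$ for a matching with $k$ edges. A \emph{linear forest} is a disjoint union of paths. The $p$-partite Tur\'an graph on $n$ vertices is $T(n,p)$, and it has $t(n,p)$ edges. We often use the identity
\begin{equation}\label{eq:turan}
t(y+pm,p)-t(y,p)=\binom p2m^2+(p-1)my.
\end{equation}

A \emph{coloring} is an edge-coloring of a finite or infinite complete graph. A subgraph is \emph{rainbow} if its edges have distinct colors. A \emph{representing graph} consists of one edge of each color. Throughout, $\F$ is a nonempty, possibly infinite, family of finite graphs, each with at least one edge. A coloring is \emph{$\F$-free} if it has no rainbow member of $\F$. The maximum number of colors in an $\F$-free coloring of $K_n$ is $\AR(n,\F)$, and the colorings attaining it are \emph{extremal}. Put
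\[
\F^-=\{F-e:F\in\F,\ e\in E(F)\},\qquad p(\F)=\min_{F\in\F}\chi(F)-1.
\]

In 1975, Erd\H os, Simonovits and S\'os \cite{ESS} showed that $\AR(n,\F)=t(n,p)+o(n^2)$ with $p=p(\F^-)$, and they found the exact value for cliques and large $n$. Further exact results have been obtained one class at a time. Alon \cite{Alon} settled $C_4$, Montellano-Ballesteros and Neumann-Lara \cite{MN} settled all cycles, and Jiang and Pikhurko \cite{JP} settled the doubly edge-critical graphs. Recent papers treat friendship graphs \cite{LLL}, intersecting cliques \cite{LLM}, suspensions of edge-critical graphs \cite{LZ} and intersecting odd cycles \cite{Zheng}.

\subsection{Decomposition families and symmetric colorings}

If $p(\mathcal L)=p$, the \emph{decomposition family} $\M(\mathcal L)$ consists of the minimal graphs whose insertion into one class of a large $T(n,p)$ creates a member of $\mathcal L$. In 1974, Simonovits proved the following general theorem for Tur\'an problems.

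\begin{theorem}[\cite{Sim74}]\label{thm:sim}
Let $\mathcal L$ be finite with $p(\mathcal L)=p\ge2$, and suppose that $\M(\mathcal L)$ contains a linear forest. For large $n$, some extremal graph for $\mathcal L$ becomes a join of $p$ graphs after boundedly many vertices are deleted. In each of these $p$ graphs the components have bounded order, are isomorphic, and are attached in the same way to the deleted vertices.
\end{theorem}

Yuan and Zhang applied decomposition families to anti-Ramsey problems. Call a coloring of $K_n$ \emph{$s$-standard} if it contains a copy of $\overline K_s\vee T(n-s,p)$ in which every edge has a color used nowhere else, and each of the $p$ Tur\'an classes is monochromatic. Their first main theorem gives the following.

\begin{theorem}[\cite{YZ}]\label{thm:yz}
Let $p(\F^-)=p\ge2$ and $k\ge2$. Suppose that $\M(\F)=\{kK_2\}$, or that $\M(\F)=\{K_2\}$ and $\M(\F^-)=\{(k-1)K_2\}$. For large $n$, the number $\AR(n,\F)$ is attained by a $(k-2)$-standard coloring.
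\end{theorem}

We replace these hypotheses by the hypothesis of Theorem~\ref{thm:sim}, imposed only on $\F^-$. The standard colorings are then replaced by the following objects.

\begin{definition}
A \emph{pattern} consists of a coloring, a rainbow spanning subgraph $H$, and a partition of the vertices into a finite \emph{core} $Y$ and linearly ordered \emph{blocks} $B_i^j$ ($1\le i\le p$, $j\ge1$) of a common finite size $b\ge1$, such that the following hold.
\begin{itemize}
\item[(P1)] $H$ contains all edges between $B_i^j$ and $B_{i'}^{j'}$ when $i\ne i'$, and no edge between $B_i^j$ and $B_i^{j'}$ when $j\ne j'$.
\item[(P2)] Let $\psi:\mathbb N\to\mathbb N$ be strictly increasing. The map that fixes $Y$ pointwise and sends each $B_i^j$ in order onto $B_i^{\psi(j)}$ preserves edges and non-edges of $H$, and preserves equality and inequality of colors.
\end{itemize}
We call $C_i=\bigcup_jB_i^j$ a \emph{class} and $\bigcup_iB_i^j$ a \emph{layer}. A \emph{member} of the pattern is its restriction to the core and the first $\ell$ layers, for some $\ell\ge0$.
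\end{definition}

Up to renaming colors, a pattern is determined by its core and first four layers. Let $\rho$ count the edges of $H$ that lie inside a block of the first layer or join that layer to $Y$. The \emph{slope} of the pattern is
\[
\sigma=\frac{\rho-(p-1)b|Y|}{pb}.
\]
By \eqref{eq:turan}, the number of edges of $H$ in a member of order $n$ is
\begin{equation}\label{eq:count}
t(n,p)+\sigma(n-|Y|)+e(H[Y])-t(|Y|,p).
\end{equation}
An $\F$-free pattern is \emph{optimal for $n$} if it has a member of order $n$ and \eqref{eq:count} equals $\AR(n,\F)$. That member is then an extremal coloring, and $H$ induces a representing graph of it.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $p(\F^-)=p\ge1$, and suppose that $\M(\F^-)$ contains a linear forest.
\begin{itemize}
\item[(i)] There are finitely many $\F$-free patterns, all of the same slope $\alpha$, such that for every sufficiently large $n$ one of them is optimal for $n$. In particular, for large $n$,
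\[
\AR(n,\F)=t(n,p)+\alpha n+\gamma(n),
\]
where $\alpha$ is rational and $\gamma$ is periodic.
\item[(ii)] There is an algorithm that, given such a finite family $\F$, finds these patterns and a threshold from which {\rm(i)} holds.
\end{itemize}
\end{theorem}

The hypothesis is weaker than asking for a linear forest in $\M(\F)$, because restoring the deleted edge may close a cycle inside a class. A class may then contain arbitrarily long rainbow paths, and this is the main difficulty in the proof. Proposition~\ref{prop:sharp} shows that the hypothesis is, in one sense, best possible.

When the linear forest is a matching, the slope is explicit and the periodic term can be absorbed into a constant.

\begin{theorem}\label{thm:matching}
Let $p(\F^-)=p\ge2$, and suppose that $\M(\F^-)$ contains a matching. Let $s$ be the largest integer such that no graph $\overline K_s\vee T(m,p)$ contains a member of $\F^-$.
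\begin{itemize}
\item[(i)] There is an integer $\gamma\ge1$ such that $\AR(n,\F)=t(n-s,p)+s(n-s)+\gamma$ for all large $n$.
\item[(ii)] Suppose also that some $F\in\F$ is contained in a graph $T(m,p)$ with $s+2$ independent edges added, at least $s+1$ of them in the same class. Then for large $n$ every extremal coloring is $s$-standard.
\end{itemize}
\end{theorem}

Both cases of Theorem~\ref{thm:yz} satisfy (ii) with $s=k-2$. The graphs in \cite{JP,LZ,LLL,LLM,Zheng} satisfy (i), and those papers evaluate the constant for them. The next two results lie outside the matching case.

\begin{corollary}\label{cor:book}
For every $m\ge3$ and all large $n$,
\[
\AR(n,K_3\vee\overline K_m)=n+2+\max_{0<a<n}\left\{a(n-a)-\left\lceil\frac a{2^{m-2}}\right\rceil-\left\lceil\frac{n-a}{2^{m-2}}\right\rceil\right\}.
\]
\end{corollary}

\begin{corollary}\label{cor:oct}
For all large $n$,
\[
\AR(n,K_{2,2,2})=\max_{0<a<n}\left\{a(n-a)+\lfloor 4a/3\rfloor\right\}.
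\]
\end{corollary}

\noindent{\bf Remark.} Part (ii) of the second main theorem of \cite{YZ} concerns families with $\M(\F)=\{K_2\}$ and $\M(\F^-)=\{K_{1,k}\}$, and it leaves out $k=2$. Theorem~\ref{thm:main} covers that case. All the graphs in Corollary~\ref{cor:book} belong to it, and their slopes $1-2^{2-m}$ are distinct. So these two decomposition families do not determine the linear term.

\medskip
Section 2 contains the lemmas, Section 3 proves the results above, and Section 4 discusses the hypothesis. The overall plan of deleting bounded sets and then repeating blocks comes from Simonovits' progressive induction and symmetrization \cite{Sim68,Sim74}.

\section{Several lemmas}

Fix $\F$ as in Theorem~\ref{thm:main}. Choose $F_0\in\F$, an edge $e_0$ and $h\ge2$ with
\[
F_0-e_0\subseteq P_h\vee T(h(p-1),p-1),
\]
where the second factor is absent if $p=1$. If $e_0$ is a chord of $P_h$, let $q+1$ be the distance between its ends on the path. Otherwise let $q=1$. Let $\Theta$ be a cycle of length $q+2$ with a pendant path of $h$ edges at each of two adjacent vertices. In Section 2.2, all congruences are modulo $q$.

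A vertex set \emph{covers} a color if it meets every edge of that color. Thus the colors lost by deleting a set are exactly those that it covers.

\subsection{Saturated colorings}

We view a coloring as a first-order structure with the relation $c(xy)=c(zw)$. A color is named by one of its edges, so statements such as ``these ten vertices cover at most five colors'' are first-order. A structure is \emph{saturated} (that is, $\aleph_1$-saturated) if countably many first-order conditions on a tuple, with parameters, can be met whenever each finite subset of them can. We use two standard facts \cite{CK}.
\begin{itemize}
\item The ultraproduct of a sequence of structures in a finite language, along a nonprincipal ultrafilter on $\mathbb N$, is saturated. A first-order statement holds in it if and only if it holds in almost all factors.
\item Every countable subset of an infinite structure lies in a countable elementary substructure $M$, which we call a \emph{model}. A first-order condition with parameters in $M$ that is met by some tuple is also met by a tuple from $M$. We refer to this as \emph{elementarity}.
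\end{itemize}

\subsection{Colorings with no rainbow $\Theta$}

In this subsection the vertex set is a disjoint union $V\cup W$, where $W$ is finite, $V$ is infinite, and $V$ contains no rainbow $\Theta$. A graph is \emph{clean} if it is rainbow, lies in $V$, and uses no color that occurs inside $W$. The first lemma adapts the familiar shortening of rainbow cycles by chords; see \cite{Alexeev}.

\begin{lemma}\label{lem:chord}
After finitely many vertices are moved from $V$ to $W$, the following holds. If $v_0\dots v_\ell$ is a clean path, $h\le i<j\le\ell-h$ and $j-i\equiv1$, then $c(v_iv_j)$ is the color of an edge of the path $v_i\dots v_j$.
\end{lemma}

\begin{proof}
A \emph{lollipop} is a cycle of length $q+2$ with one pendant path of $h$ edges. Suppose that $V$ contains rainbow lollipops $J_1,J_2,\dots$ with disjoint vertex sets and disjoint color sets. Let $x_j$ be the vertex of degree three in $J_j$, and let $y_j$ be a neighbor of $x_j$ on the cycle. By the canonical Ramsey theorem \cite{ER}, we may assume that $c(y_jy_k)$, $j<k$, is constant, or is an injective function of $j$, of $k$, or of $(j,k)$.

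In the constant case we may assume that $J_1$ and $J_2$ avoid that color. Then $y_1y_2x_2$, continued along the pendant path of $J_2$, extends $J_1$ to a rainbow $\Theta$. If the color depends only on $j$, take $k$ large and follow a path from $y_k$ through decreasing indices, avoiding the colors of $J_k$. In the other two cases, follow a path from $y_1$ through large increasing indices. Each case gives a rainbow $\Theta$.

So a greedy choice of such lollipops stops. Move their vertices to $W$. No clean lollipop remains.

Let $j-i=q+1$. The color $c(v_iv_j)$ occurs on $v_{i-h}\dots v_{j+h}$, since there is no rainbow $\Theta$. If it occurred on one of the two outer segments, the cycle $v_i\dots v_jv_i$ and the other segment would form a clean lollipop. So it occurs on $v_i\dots v_j$. For larger $j-i$, replace $v_i\dots v_{i+q+1}$ by its chord. The new path is clean, and induction applies.
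\end{proof}

The next lemma is the heart of the paper. It finds finite sets whose deletion loses no more colors than their repetition gains. Directing an edge away from a vertex that covers its color is an idea from the work on cycles \cite{Alon,MN}.

\begin{lemma}\label{lem:key}
Suppose that the coloring is saturated. There are a finite set $X\supseteq W$, integers $b\ge1$ and $\rho\ge0$, disjoint $b$-sets $B^1,B^2,\dots$ outside $X$, and disjoint $\rho$-sets of colors $E^1,E^2,\dots$ such that
\begin{itemize}
\item[(a)] every color of $E^j$ occurs inside $X\cup B^j$ but not inside $X$;
\item[(b)] for each $\ell$, the union of any $\ell$ sets $B^j$ with sufficiently large indices covers at most $\rho\ell$ colors.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarge $W$ as in Lemma~\ref{lem:chord}. All models below contain $W$. Over a model $M$, a color is \emph{new} if it does not occur inside $M$, and \emph{remote} if none of its edges meets $M$. A path or ray (one-way infinite path) is \emph{remote} if it avoids $M$ and has distinct remote colors. Such a path is clean.

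An ordered pair $(u,v)$ of vertices of $V$ is an \emph{$\ell$-arc} if $c(uv)$ is covered by a set of at most $\ell$ vertices that avoids $v$. A vertex $u$ is \emph{big} over $M$ if, for some $\ell$, the $\ell$-arcs starting at $u$ carry infinitely many remote colors.

\step{Claim 1.} \emph{Let $z\in M\cap V$, let $a=c(zv)$ be new, and suppose that a remote ray starts at $v$. Then every finite set covering $a$ contains both $z$ and $v$.}

\smallskip
Let the ray be $r_0r_1\dots$ with $r_0=v$. By elementarity there is a clean path $zr'_0\dots r'_h$ in $M$. Then $r'_h\dots r'_0zr_0r_1\dots$ is clean. For $j\equiv0$, Lemma~\ref{lem:chord} gives $c(zr_j)=a$, because this color is not remote. So $z$ has infinite degree in color $a$ and lies in every finite cover of it.

Suppose that a finite cover $D$ of $a$ avoids $v$. In choosing the path we may also require that $r'_0\notin D\cap M$ and that $(z,r'_0)$ is a $|D|$-arc. Then $r'_0$ has finite degree in the colors $a$ and $c(zr'_0)$. But by Lemma~\ref{lem:chord}, every edge $r'_0r_j$ with $j\equiv-1$ has one of these two colors. This contradiction proves the claim.

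\step{Claim 2.} \emph{There are a model $M$ and a vertex $v\notin M$ such that no remote path from $v$, even of length zero, ends at a big vertex. Moreover, either no remote ray starts at $v$, or $c(zv)$ is new for some $z\in M\cap V$.}

\smallskip
Suppose first that some $z_1$ is big over some model $M_0$. Given $z_s$ big over $M_{s-1}$, take a model $M_s$ containing $M_{s-1}$, $z_s$ and all paths chosen so far. By saturation, for some $\ell$ there is an $\ell$-arc $(z_s,v_s)$ whose color is remote over $M_{s-1}$ and new over $M_s$. If $M_s$ and $v_s$ do not satisfy the claim, some path $R_s$, remote over $M_s$, leads from $v_s$ to a vertex $z_{s+1}$ that is big over $M_s$.

If this never stops, concatenate $R_1,R_2,\dots$ using the edges $z_sv_s$. The result is a ray, since $R_s\subseteq M_{s+1}\setminus M_s$. It is rainbow: over $M_s$, the colors before $z_sv_s$ are not new, the color of $z_sv_s$ is new but not remote, and the later colors are remote. So it is a remote ray over $M_1$ from $v_1$. As $(z_1,v_1)$ is an $\ell$-arc, this contradicts Claim 1.

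Now suppose that no vertex is big over any model. If some $z\in V$ is incident with infinitely many colors, take $M\ni z$ and use saturation to find $v$ with $c(zv)$ new. Otherwise saturation gives a bound $\Delta$ on the number of colors at a vertex of $V$. We show that there is then no clean ray, so that any $M$ and any $v\notin M$ will do.

Let $r_0r_1\dots$ be a clean ray, and take $x\ge h$ with $x\equiv0$. For infinitely many $y\equiv1$ the edges $r_xr_y$ have the same color, which by Lemma~\ref{lem:chord} belongs to an edge of the ray after $r_x$. Choose a new $x\equiv0$ beyond that edge, and thin out the indices $y$ again. After $\Delta+1$ rounds some $r_y$ sees $\Delta+1$ colors, a contradiction. This proves the claim.

\medskip
Fix $M$ and $v$ as in Claim 2. We build a list $u_1=v,u_2,\dots$ and a graph $A$ on it. Write $U_t=\{u_1,\dots,u_t\}$. At step $t$, consider each remote color covered by $U_t$ but not by $U_{t-1}$. Choose an edge of that color missing $U_{t-1}$. It joins $u_t$ to a vertex outside $U_t$. Put this edge into $A$, and append its other end to the list unless it is already there. Stop if the list is exhausted.

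The edges chosen at step $t$ are $t$-arcs from $u_t$, and $u_t$ is not big, so there are finitely many of them. Hence $A$ is connected, locally finite and rainbow, and its colors are remote. By construction:
\begin{itemize}
\item[(A1)] if an edge of $A$ meets $U_t$, then $U_t$ covers its color;
\item[(A2)] every remote color covered by a finite subset of $V(A)$ occurs in $A$.
\end{itemize}

\step{Claim 3.} \emph{There is a finite set $B\subseteq V(A)$ containing $v$ such that at most one edge of $A$ leaves $B$. If one edge does, a remote ray starts at $v$.}

\smallskip
If $A$ is finite, take $B=V(A)$. Otherwise the edges that first put vertices on the list form an infinite, locally finite spanning tree $A'$. It contains a ray $R=r_0r_1\dots$ from $v$. Along every ray of $A'$ from $v$, the vertices occur in list order. Lemma~\ref{lem:chord} implies the following.
\begin{itemize}
\item[$(*)$] Let $x,y\notin U_t$ lie on a clean path, at distance $\equiv1$ from each other and at least $h$ from its ends. Then some color between $x$ and $y$ is not covered by $U_t$.
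\end{itemize}

The ray $R$ is the only ray of $A'$ from $v$. Indeed, two such rays would give a double ray whose vertices occur in list order on both sides of some vertex. Once that vertex is in $U_t$, the set $U_t$ meets the double ray in a finite interval, which grows without bound and by at most one vertex per step. At some step the two vertices next to the interval are at distance $\equiv1$. This contradicts (A1) and $(*)$.

Consequently the components $A_0,A_1,\dots$ of $A'-E(R)$, indexed so that $r_i\in A_i$, are finite. It suffices to find $i$ such that only $r_ir_{i+1}$ leaves $A_0\cup\dots\cup A_i$. Suppose there is none. Then every edge $r_ir_{i+1}$ has a \emph{detour}: a path in $A-E(R)$ from $r_j$ to $r_k$, where $j\le i<k$, with all its vertices in $A_j\cup A_k$. By local finiteness, $j\to\infty$ as $i\to\infty$.

For $y>x\ge h$ with $y-x\equiv1$, let $e_{x,y}$ be the edge of $r_x\dots r_y$ with color $c(r_xr_y)$. We first show that
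\begin{equation}\label{eq:escape}
\text{for fixed $x$, the edge $e_{x,y}$ tends to infinity along $R$ as $y\to\infty$.}
\end{equation}
Otherwise $e_{x,y}$ is the same edge $e$ for infinitely many $y$. Since $e$ has a detour, $A-e$ contains a ray from $r_x$ that eventually follows $R$. Choose $r_k=u_{t+1}$ on this ray, at distance $\equiv0$ from $r_x$ along it, and so far out that $U_t$ contains both ends of $e$ and all earlier vertices of the ray. Take $y>k+h$ with $e_{x,y}=e$. The path
\[
r_{y+h}\dots r_y\,r_x\dots r_k\dots r_{k+h},
\]
which follows this ray from $r_x$ onward, is clean. Its vertices $r_y$ and $r_k$ contradict (A1) and $(*)$. This proves \eqref{eq:escape}.

For each large $y'\equiv h+1$, form a path $R(y')$ from $r_0$ to $r_{y'}$ in $A-e_{h,y'}$ as follows: go along $R$, take the detour of $e_{h,y'}$, and then go forward or backward along $R$. By \eqref{eq:escape}, the point where $R(y')$ leaves $R$ tends to infinity. For infinitely many $y'$, the length of $R(y')$ has the same residue $\lambda$.

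Fix $x>2h$ with $x\equiv\lambda$. Choose $i_0$ so that the edge of $A$ with color $c(r_hr_x)$, if there is one, has both ends in $A_0\cup\dots\cup A_{i_0}$. Choose $y\equiv x+1$ with $e_{x,y}$ beyond $r_{i_0}$. Finally choose one of the above $y'$ such that $R(y')$ leaves $R$ after $r_y$. Consider
\[
r_{x-h}\dots r_x\,r_y\dots r_{y'}\,r_h\dots r_0,
\]
where the part from $r_y$ to $r_{y'}$ follows $R(y')$. The two chords have the colors of $e_{x,y}$ and $e_{h,y'}$, which are distinct edges of $A$ not on this path. So the path is clean. The distance from $r_x$ to $r_h$ along it is congruent to $2+\lambda-y\equiv1$, and $c(r_hr_x)$ does not occur between them. This contradicts Lemma~\ref{lem:chord} and proves the claim.

\step{Claim 4.} \emph{The number $\rho$ of new colors occurring inside $B\cup M$ is finite.}

\smallskip
Otherwise some $u\in B$ sends distinct new colors to $N$ vertices of $M\cap V$, with $N$ as large as we like. By elementarity, we can successively find $N$ vertices of $M\cap V$, each sending to these vertices distinct colors that do not occur inside the union of $W$ and the vertices chosen before. This gives a clean $K_{N,N}$. A long path in it has a chord in it between vertices at distance $2q+1$, contrary to Lemma~\ref{lem:chord}. This proves the claim.

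\medskip
Choose a finite $X\subseteq M$ that contains $W$ and the vertex $z$ of Claim 2, if there is one, and such that all $\rho$ colors occur inside $X\cup B$.

\step{Claim 5.} \emph{There are finite sets $X\subseteq X_1\subseteq X_2\subseteq\dots\subseteq M$ with the following property. If $D\subseteq M\setminus X_\ell$ and $|D|\le\ell$, then at most $\rho$ colors are covered by $B\cup D$ but not by $D$.}

\smallskip
No vertex of $B$ is big, so the $(\ell+|B|)$-arcs starting in $B$ carry finitely many remote colors. We can choose $X_\ell$ to meet some edge of every other color on these arcs. If no finite subset of $M$ did so, saturation would give one more remote color on such an arc.

Let $a$ be covered by $B\cup D$ but not by $D$. Then $a$ is new, since otherwise elementarity would give an edge of color $a$ inside $M\setminus D$. Suppose that $a$ does not occur inside $B\cup M$. An edge of color $a$ missing $D$ joins $B$ to a vertex outside $B\cup M$, so it is an $(\ell+|B|)$-arc. If $a$ were not remote, it would have an edge meeting $X_\ell$. The other end would be in $B\cup D$, and this edge would lie inside $B\cup M$. So $a$ is remote, and $B$ alone covers it. By (A2), $a$ is the color of the unique edge of $A$ leaving $B$.

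Thus there is at most one candidate besides the $\rho$ colors. If it exists, a remote ray starts at $v$. Then $c(zv)$ is one of the $\rho$ colors, and by Claim 1 it is not covered by $B\cup D$, because $z\in X$. This proves the claim.

\medskip
By elementarity, choose successively sets $B^j\subseteq M\setminus X_j$ of size $b=|B|$, disjoint from the earlier ones, with the following two properties of $B$. First, $X\cup B^j$ contains a set $E^j$ of $\rho$ colors that do not occur inside $X\cup B^1\cup\dots\cup B^{j-1}$. Second, let $D$ be any union of earlier sets such that at most $\rho$ colors are covered by $B\cup D$ but not by $D$. Then the same is true of $B^j\cup D$. Now (a) holds. Adding the sets in order of their indices and using Claim 5 gives (b) for indices at least $b\ell$.
\end{proof}

\subsection{Other lemmas}

For a coloring $c$ of $K_n$ with $|c|$ colors, put $f(c)=|c|-t(n,p)$. A \emph{frame} on a coloring is a partition $W,V_1,\dots,V_p$ of its vertices in which no $V_i$ contains a rainbow $\Theta$, together with a graph $L$. The graph $L$ consists of one edge of each color that occurs inside none of the sets $V_i\cup W$. So its edges join different sets $V_i$. We regard a frame as part of the first-order structure.

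We shall use the following observation.
\begin{itemize}
\item[(O)] If $x,y$ are nonadjacent in a rainbow graph, then after deleting at most one other vertex we can add $xy$ and keep the graph rainbow.
\end{itemize}

\begin{lemma}\label{lem:frame}
There are $\eta>0$ and $w$ with the following property. Let $k\ge0$, $Q\ge1$ and $n\ge n_0(k,Q)$. Let $c$ be an $\F$-free coloring of $K_n$, and let $Z$ be a set of $k$ vertices. Then either
\begin{itemize}
\item[(a)] some $Q$-set $S$ disjoint from $Z$ satisfies $f(c-S)\ge f(c)+\eta n/2$, or
\item[(b)] $c$ has a frame with $Z\subseteq W$, $|W|\le k+w$ and $|V_i|\ge n/(2p)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p=1$, then $F_0\subseteq\Theta$ and we take $W=Z$. Let $p\ge2$. Choose $\epsilon\gg\xi\gg\eta>0$, all small in terms of $p$ and $h$, and let $G$ be a representing graph. By (O), $G$ does not contain $T^*=T((h+1)(p+1),p+1)$. The Erd\H os--Stone theorem \cite{ES} gives $e(G)\le t(n,p)+o(n^2)$. Hence at least $Q$ vertices outside $Z$ have degree at most $(1-1/p+o(1))n$. If some vertex outside $Z$ has degree below $(1-1/p-\eta)n$, then it and $Q-1$ of these vertices give (a).

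Otherwise $e(G)\ge t(n,p)-\eta n^2$. By the Erd\H os--Simonovits stability theorem \cite{Sim68}, $G$ differs in at most $\xi n^2$ pairs from a Tur\'an graph with classes $U_1,\dots,U_p$. Call a vertex \emph{exceptional} if it has at least $\epsilon n$ neighbors in every $U_i$. Its neighborhood then contains at least $(\epsilon^p-\xi)n^p$ cliques with one vertex in each $U_i$. If there were $w$ exceptional vertices, with $w$ a large constant, then by convexity some $h+1$ of them would share $\Omega(n^p)$ such cliques. A large $p$-uniform hypergraph of positive density contains a complete $p$-partite one with parts of size $h+1$ \cite{Erdos}. This would give $T^*\subseteq G$.

Let $W$ consist of $Z$ and the exceptional vertices. Any other vertex has fewer than $\epsilon n$ neighbors in some $U_i$, and therefore misses at most $2\epsilon n$ vertices outside $U_i$. This $i$ is unique, and we put the vertex in $V_i$. All but $k+2\xi n/\epsilon$ vertices of $U_i$ lie in $V_i$.

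Suppose that $V_i$ contains a rainbow $\Theta$. Greedily choose $h+1$ vertices in each $V_j\cap U_j$, $j\ne i$, avoiding the edges of $G$ that have a color of this $\Theta$, to obtain a rainbow $\Theta\vee T((h+1)(p-1),p-1)$. This graph contains $F_0$ unless $e_0$ lies in one of the independent classes. In that case (O) gives a rainbow $F_0$, since $\Theta$ minus a vertex still contains $P_h$. So (b) holds.
\end{proof}

In a framed coloring, a set $S$ is \emph{balanced} if it consists of the same finite number $m$ of vertices from each $V_i$. Let $d_i(S)$ be the number of colors covered by $S\cap V_i$ in the restriction of the coloring to $V_i\cup W$. For a finite $Y\supseteq W$ disjoint from $S$, put
\[
\pi(Y,S)=\sum_{i=1}^pd_i(S)+e(L[Y\cup S])-e(L[Y])-\binom p2m^2-(p-1)m|Y|.
\]
A color covered by $S$ is counted by some $d_i(S)$ or has its edge of $L$ at $S$. A vertex outside $Y\cup S$ has at most $(p-1)m$ neighbors in $S$ in the graph $L$. So \eqref{eq:turan} shows that in a finite framed coloring
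\begin{equation}\label{eq:cost}
f(c)-f(c-S)\le\pi(Y,S).
\end{equation}
For fixed $|Y|$ and $|S|$, an upper bound on $\pi(Y,S)$ is a first-order condition.

\begin{lemma}\label{lem:pattern}
Consider a saturated framed coloring with $W$ finite and all $V_i$ infinite. There are a finite set $X\supseteq W$ and an integer $b\ge1$ with the following property. For each finite $Y\supseteq X$ there are balanced sets $S_\ell$ of size $pb\ell$ $(\ell\ge1)$, disjoint from $Y$, such that either
\begin{itemize}
\item[(a)] $\pi(Y,S_\ell)/\ell\to-\infty$, or
\item[(b)] the coloring contains a pattern with core $Y$, block size $b$, classes $C_i\subseteq V_i$ and slope $\sigma$, such that $\pi(Y,S_\ell)\le\sigma|S_\ell|$ for all $\ell$. Moreover, $H[Y]$ is a representing graph of the coloring on $Y$, and $H$ has no edge between $V_i\cap(Y\setminus X)$ and $C_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} to each $V_i\cup W$, and let $X$ be the union of the $p$ finite sets obtained. Both conclusions of that lemma survive passing to a subsequence and merging the sets in groups of equal size. So we may assume that all the resulting blocks $B_i^j\subseteq V_i$ have the same size $b$, and that all their color sets $E_i^j$ are disjoint. For each color of $E_i^j$, choose an edge as in Lemma~\ref{lem:key}(a). It lies inside $B_i^j$ or joins $B_i^j$ to $X$.

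Given $Y$, let $H$ be the graph on $Y$ and the blocks formed by the chosen edges, the edges of $L$ that meet a block, and a representing graph on $Y$. After finitely many layers are discarded, the blocks avoid $Y$ and $H$ is rainbow. Order each block. By Ramsey's theorem for $4$-sets of layers, we may assume (P2). Now keep only the blocks $B_i^{pj+i}$, and rename them $B_i^j$. Property (P2) still holds, and different blocks now come from different old layers.

Let $S_\ell$ be a union of $\ell$ sufficiently late layers. By Lemma~\ref{lem:key}(b), with $m=b\ell$,
\[
\pi(Y,S_\ell)\le e(H[Y\cup S_\ell])-e(H[Y])-\binom p2m^2-(p-1)m|Y|.
\]
If (P1) holds, the right side is $\sigma|S_\ell|$ and we have (b). Otherwise $H$ misses a pair between two different classes. By (P2) for the old layers, it misses at least $\binom\ell2$ such pairs in $S_\ell$. The right side is then at most $O(\ell)-\binom\ell2$, and we have (a).
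\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(i) A rainbow Tur\'an graph with one further color gives an $\F$-free pattern of slope $0$. Let $\alpha\in[0,\infty]$ be the supremum of the slopes of all $\F$-free patterns. Note that an ultraproduct of $\F$-free colorings is $\F$-free, even if $\F$ is infinite.

\step{Claim 1.} \emph{Fix $k$ and $Q$. Let $c_1,c_2,\dots$ be finite $\F$-free colorings whose orders tend to infinity, and let $Z_j$ be a set of $k$ vertices of $c_j$. There are a positive multiple $s$ of $Q$ and an $\F$-free pattern, of slope $\sigma$, such that infinitely many $c_j$ have an $s$-set $S$ disjoint from $Z_j$ with $f(c_j)-f(c_j-S)\le\sigma s$.}

\smallskip
If Lemma~\ref{lem:frame}(a) holds infinitely often, take $s=Q$ and $\sigma=0$. Otherwise take an ultraproduct of the framed colorings from Lemma~\ref{lem:frame}(b), and apply Lemma~\ref{lem:pattern} with $Y=X$. In either case of that lemma there are an $\F$-free pattern of slope $\sigma$ and a multiple $\ell$ of $Q$ with $\pi(Y,S_\ell)\le\sigma|S_\ell|$. This transfers to almost all $c_j$, and \eqref{eq:cost} proves the claim.

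\step{Claim 2.} \emph{Some $\F$-free pattern has slope $\alpha$.}

\smallskip
Take reals $\alpha_j<\alpha$ with $\alpha_j\to\alpha$. The function $\AR(n,\F)-t(n,p)-\alpha_jn$ is unbounded above. So at some $n_j\ge j$ it exceeds all its earlier values. An extremal coloring $c_j$ of $K_{n_j}$ then satisfies $f(c_j)-f(c_j-S)>\alpha_j|S|$ for all nonempty $S$. The slope from Claim 1 exceeds infinitely many $\alpha_j$, so it equals $\alpha$. This proves the claim.

\medskip
Thus $\alpha$ is a rational number. For a coloring $c$ of $K_n$, put $g(c)=f(c)-\alpha n$.

\step{Claim 3.} \emph{For all $k$ and $Q$ there is $N$ with the following property. In an $\F$-free coloring $c$ of $K_n$, every $k$-set $Z$ lies in a set $Y$ with $|Y|\le N$, $|Y|\equiv n\pmod Q$ and $g(c[Y])\ge g(c)$.}

\smallskip
For large $n$ there is always a nonempty set outside $Z$, of size divisible by $Q$, whose deletion does not decrease $g$. Indeed, a sequence of counterexamples would contradict Claim 1. Repeated deletion proves the claim.

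\medskip
In particular, $g$ is bounded above on $\F$-free colorings. It is bounded below on extremal colorings, as one sees from a member of a pattern of slope $\alpha$ together with part of one more layer.

Now let $c_j$ be extremal colorings of orders $n_j\to\infty$. By these bounds, Lemma~\ref{lem:frame}(a) with $k=0$ and $Q=1$ fails for large $j$. Let $c^*$ be an ultraproduct of the resulting framed colorings, and take $X$ and $b$ from Lemma~\ref{lem:pattern}. The bounds on $g$ and \eqref{eq:cost} give a constant $C$ with $\pi(Y,S)\ge\alpha|S|-C$ in all $c_j$, and hence in $c^*$. Therefore
\begin{equation}\label{eq:all}
\text{for every finite $Y\supseteq X$, Lemma~\ref{lem:pattern}(b) holds in $c^*$ with $\sigma=\alpha$.}
\end{equation}

Represent $X$ by sets $Z_j$ of size $|X|$ in $c_j$, and apply Claim 3 with $Q=pb$ to obtain sets $Y_j\supseteq Z_j$ of bounded size. They define a finite set $Y\supseteq X$ in $c^*$. For almost all $j$ we have $|Y|\equiv n_j\pmod{pb}$ and $g(c^*[Y])\ge g(c_j)$. The pattern from \eqref{eq:all} then has a member of order $n_j$, for which \eqref{eq:count} equals
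\[
t(n_j,p)+\alpha n_j+g(c^*[Y])\ge\AR(n_j,\F).
\]
So this pattern is optimal for infinitely many $n_j$.

Let $r(n)$ be the least value of $|Y|+b$ among the patterns of slope $\alpha$ that are optimal for $n$, with $r(n)=\infty$ if there is none. We have shown that every sequence $n_j\to\infty$ has a subsequence on which $r$ is bounded. Hence $r(n)$ is bounded for large $n$, and finitely many patterns suffice. For large $n$, $\AR(n,\F)$ is the maximum of \eqref{eq:count} over those of them with $n\equiv|Y|\pmod{pb}$. This proves (i).

\medskip
(ii) Let $\F$ be finite, with graphs of order at most $v$. The $\F$-free patterns can be enumerated, since all requirements can be checked on the first $\max\{6,v\}$ layers. The constants of Lemma~\ref{lem:frame} are computable, since the classical theorems used there have effective proofs. Search for a finite list of $\F$-free patterns of a common slope $\alpha'\ge0$, a common multiple $Q$ of their layer sizes, and integers $N\ge n_0(0,Q)$ and $J\ge Q$, together with:
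\begin{itemize}
\item[(C1)] a first-order proof that every $\F$-free framed coloring with $|W|\le w$ and all $|V_i|\ge N/(2p)$ has a set $Y\supseteq W$ and a disjoint nonempty balanced set $S$ such that $|Y|,|S|\le J$, $Q$ divides $|S|$, and $\pi(Y,S)\le\alpha'|S|$;
\item[(C2)] an exhaustive check that for each $n$ with $N\le n<N+J$, some listed pattern is optimal for $n$.
\end{itemize}
Suppose these are found, and let $c$ be extremal of order $n\ge N+J$. Lemma~\ref{lem:frame}, (C1) and \eqref{eq:cost} give a nonempty set $S$, of size at most $J$ and divisible by $Q$, with $f(c)\le f(c-S)+\alpha'|S|$. A listed pattern that is optimal for $n-|S|$ is therefore optimal for $n$. By induction the list works for all $n\ge N$.

To see that the search stops, take the list from (i). If the statement in (C1) failed for all $N$ and $J$, an ultraproduct of counterexamples with $N,J\to\infty$ would contradict Lemma~\ref{lem:pattern}. So it holds for some $N$ and $J$, and by G\"odel's completeness theorem it has a proof. After $N$ is increased, (C2) holds as well.
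\end{proof}

In the remaining proofs we often use the fact that a finite set of colors occurs on only finitely many edges of $H$. Those edges are avoided by choosing \emph{late} vertices, that is, vertices in layers of large index. A \emph{position} in a class consists of the $k$th vertices of all its blocks, for some $k$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:matching}]
(i) We may assume that $F_0-e_0\subseteq hK_2\vee T(h(p-1),p-1)$. A rainbow $\overline K_s\vee T(n-s,p)$ with one further color is $\F$-free, so $\alpha\ge s/p$. Consider any $\F$-free pattern of slope $\alpha$.

Suppose that a class contains an infinite rainbow matching $x_1y_1,x_2y_2,\dots$. Then it contains a rainbow $P_4$. This is clear if some $c(x_jx_k)$ differs from both $c(x_jy_j)$ and $c(x_ky_k)$. Otherwise direct $x_j\to x_k$ when $c(x_jx_k)=c(x_jy_j)$, and take a directed path in this tournament. So the class contains a rainbow $P_4\cup hK_2$. Joining it to late vertices of the other classes, and using (O) if necessary, gives a rainbow $F_0$.

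Hence there is no such matching. By (P2), $H$ has no edge inside a block, and every position spans a monochromatic clique. Keep in each class only a position with the most neighbors in the core. This gives a pattern with $b=1$, the same core and slope at least $\alpha$, hence exactly $\alpha$. If the core vertex $y$ is joined in $H$ to $\delta(y)$ classes, then
\[
p\alpha=\sum_{y\in Y}\bigl(\delta(y)-(p-1)\bigr).
\]

Let $A=\{y:\delta(y)=p\}$. The pairs inside $A$ or inside a class carry finitely many colors. If $|A|>s$, then $H$ contains a member of $\F^-$ on $A$ and late vertices, using no edge inside $A$, and the missing edge completes a rainbow member of $\F$. So $|A|\le s$. Since $\alpha\ge s/p$, it follows that $|A|=s$ and that every other core vertex misses exactly one class. Let $C_i^+$ consist of $C_i$ and the core vertices that miss it.

On any finite set containing $Y$, with $n_i$ vertices in $C_i^+$, the graph $H$ has $e(\overline K_s\vee K_{n_1,\dots,n_p})+\gamma_0$ edges, where $\gamma_0$ depends only on the pattern. Balancing the $n_i$ gives
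\[
\AR(n,\F)\ge t(n-s,p)+s(n-s)+\gamma_0
\]
for all large $n$. The reduction to $b=1$ did not change \eqref{eq:count}, so equality holds whenever the original pattern is optimal for $n$. Take $\gamma$ to be the largest $\gamma_0$ among the patterns of Theorem~\ref{thm:main}.

\medskip
(ii) Let $xy$ be a pair inside $C_i^+$. If all $s+2$ added edges lie in one class, put $i'=i$. Otherwise fix $i'\ne i$. Then $c(xy)$ is the color of $C_{i'}$. If it were not, then $xy$, an edge of $C_{i'}$ and a matching from $A$ to late vertices of $C_i$ would extend by edges of $H$ to a rainbow $F$. So every $C_i^+$ is monochromatic.

Take any sequence of extremal colorings $c_j$ of orders $n_j\to\infty$, and apply this to the patterns in \eqref{eq:all}. For every $Y$ we have $A\subseteq X$ and $V_i\cap(Y\setminus X)\subseteq C_i^+$. There are finitely many ways to distribute $X$ among $A,C_1^+,\dots,C_p^+$. One of them therefore occurs for some $Y$ containing any prescribed finite set. Hence $c^*$, and so almost every $c_j$, has a partition into an $s$-set $A$ and $p$ monochromatic sets.

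Let $\gamma'$ be the number of colors inside these $p+1$ sets. In one of these patterns, $A$ and the late layers give arbitrarily large $\F$-free $s$-standard colorings with $\gamma'$ additional colors. So $\gamma'\le\gamma$. On the other hand, $c_j$ has at most $t(n_j-s,p)+s(n_j-s)+\gamma'$ colors, with equality only if it is $s$-standard. Thus every such sequence contains an $s$-standard coloring, which proves (ii).
\end{proof}

In both corollaries $p=2$, and the hypothesis of Theorem~\ref{thm:main} holds because $\F^-$ contains $P_3\vee\overline K_m$ or $P_4\vee\overline K_2$. Take a pattern of slope $\alpha$ that is optimal for $n$. Adjacency now refers to $H$. Each core vertex has at least $b$ neighbors in every layer, since otherwise deleting it would increase the slope. Call a core vertex \emph{mixed} if it has neighbors in both classes. Any other core vertex is joined to all of one class and to none of the other.

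\begin{proof}[\bf Proof of Corollary~\ref{cor:book}]
Let $F=K_3\vee\overline K_m=K_2\vee K_{1,m}$ and $d=2^{m-2}$. We first show that a coloring of $K_a$, $a>d$, with no rainbow $K_3$ or $K_{1,m}$ has at most $a+1-\lceil a/d\rceil$ colors, and that this is sharp.

A coloring with no rainbow triangle has no rainbow cycle, and it has a monochromatic spanning tree; see \cite{GS}. It follows that in a rainbow tree on $k$ vertices, some vertex sees at least $\log_2k$ colors of the tree among the pairs of its vertex set. Indeed, all these pairs have colors of the tree, and one color is seen by every vertex. Delete the tree edge of that color and apply induction to the larger part.

Now take a representing forest of $K_a$ and delete the edge of a color seen by all vertices. Every vertex sees at most $m-2$ other colors, so every component has at most $d$ vertices. This gives the bound. To attain it, form $\lceil a/d\rceil$ groups of size at most $d$, with one color between groups. Halve each group repeatedly, using a fresh color between the two halves each time.

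Every bipartition of $V(F)$ has a side containing $K_3$ or $K_{1,m}$. So two of these colorings with disjoint color sets, joined by edges of distinct fresh colors, give the lower bound. In particular $\alpha\ge1/2$.

Suppose that $y$ is mixed. If $u,u'$ are neighbors of $y$ in one class, then $c(uu')\in\{c(yu),c(yu')\}$. Otherwise $yuu'$ and late neighbors of $y$ in the other class form a rainbow $F$. Direct $u\to u'$ when $c(uu')=c(yu)$. A vertex of indegree at least $m$ gives a rainbow $K_{1,m}$ in $C_1$. Together with two neighbors of $y$ in $C_2$, it gives a rainbow $F$. So there is no mixed vertex.

Add to $C_i$ the core vertices joined to $C_{3-i}$, and call the result $C_i^+$. It has no rainbow triangle, so each block of $C_i$ spans $\rho_i<b$ edges of $H$. Since $(\rho_1+\rho_2)/(2b)=\alpha\ge1/2$, both $\rho_i$ are positive. A rainbow $K_{1,m}$ in $C_i^+$ and an edge of $H$ in a late block of $C_{3-i}$ would give a rainbow $F$. So the bound above applies to both sides of the extremal member, and the upper bound follows.
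\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:oct}]
Let $F=K_{2,2,2}$. It is the join of a $4$-cycle and $\overline K_2$, and it is contained in $P_3\vee P_3$. Alon \cite{Alon} proved that the maximum number of colors on $K_a$, $a\ge4$, with no rainbow $4$-cycle is $\lfloor4a/3\rfloor-1$. Join such a coloring to a monochromatic $K_{n-a}$ of a fresh color, by edges of distinct fresh colors. Any three vertices of $F$ span at least two edges, and any four span a $4$-cycle. So this coloring is $F$-free. This gives the lower bound, and $\alpha\ge2/3$.

Call $C_i$ \emph{rich} if one of its blocks contains a $P_3$ of $H$, or contains an edge $uu'$ of $H$ with $u$ adjacent to a mixed vertex $y$. Let $C_i^+$ consist of $C_i$ and the core vertices with no neighbor in $C_i$. It is completely joined to $C_{3-i}$.

\emph{If $C_1$ is rich, then $C_2^+$ is monochromatic.} To see this, we find a rainbow $P_3$ in late layers of $C_1$ whose colors belong to late edges of $H$ outside $C_2^+$. This is immediate in the first case of richness. In the second, let $u_ju'_j$ be the copy of $uu'$ in layer $j$. The cycle $yu_ju'_ju_{j+1}$ is not rainbow, since it is joined to infinitely many vertices of $C_2$. So $u'_ju_{j+1}$ repeats another color of this cycle, and $u'_ju_{j+1}u'_{j+1}$ is the required path. If $C_2^+$ were not monochromatic, it would contain a rainbow $P_3$, and we would get a rainbow $P_3\vee P_3$.

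\emph{Some class is rich.} Otherwise the blocks span matchings of $H$, and mixed vertices are adjacent only to unmatched vertices of the classes. Let $\mu_i$ be the proportion of matched positions in $C_i$, and let $\lambda_i(y)$ be the proportion adjacent to $y$. No two core vertices have common neighbors in both classes, since $F\not\subseteq H$. Using $\lambda_1+\lambda_2-1\le\lambda_1\lambda_2$, we get
\[
2\alpha=\frac{\mu_1+\mu_2}2+\sum_{y\text{ mixed}}\bigl(\lambda_1(y)+\lambda_2(y)-1\bigr)\le\frac{\mu_1+\mu_2}2+(1-\mu_1)(1-\mu_2)\le1,
\]
a contradiction.

So we may assume that $C_2$ is monochromatic. Choose a position of $C_2$ with the most neighbors in the core. Divide the layers into consecutive groups of $b$. From each group keep the first block of $C_1$ and the $b$ vertices in the chosen position. The new pattern has the same core and block size, and no smaller slope, so it is also optimal for $n$.

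Its second class has no edge of $H$, so its first class is rich and the new $C_2^+$ is monochromatic. All other vertices are completely joined to the new $C_2$, so they span no rainbow $4$-cycle. If $a$ of them lie in the member of order $n$, that member has at most $a(n-a)+(\lfloor4a/3\rfloor-1)+1$ colors.
\end{proof}

\section{Conclusion}

The hypothesis of Theorem~\ref{thm:main} is preserved when $\F$ is enlarged without changing $p(\F^-)$. It is the weakest hypothesis with this property under which part (i) holds.

\begin{proposition}\label{prop:sharp}
Let $p(\F^-)=p\ge1$, and suppose that $\M(\F^-)$ contains no linear forest. There is a family $\mathcal G\supseteq\F$ with $p(\mathcal G^-)=p$ such that $\AR(n,\mathcal G)\ge t(n,p)+n/p$ for large $n$, while every $\mathcal G$-free pattern has slope less than $1/p$.
\end{proposition}

\begin{proof}
Write $G_h=P_h\vee T(h(p-1),p-1)$. Let $\mathcal G$ consist of all graphs $F$ with an edge such that no $F-e$ is contained in any $G_h$. Then $\F\subseteq\mathcal G$ and $p(\mathcal G^-)=p$. For the lower bound, add a spanning path to a largest class of $T(n,p)$, color this graph rainbow, and use one further color elsewhere.

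In a $\mathcal G$-free pattern, every finite subgraph of $H-E(H[Y])$ embeds in some $G_h$ after at most one edge is deleted. That edge can be avoided by dropping a layer. So by (P2), the part of $H-E(H[Y])$ on any member embeds in some $G_h$. Take a large member. A class of $G_h$ that meets two different $C_i$ contains at most three vertices of $\bigcup_iC_i$. Hence each $C_i$ has a class of $G_h$ that meets no other $C_{i'}$, and so the $C_i$ lie in distinct classes of $G_h$.

It follows that the blocks of one class span forests and the other blocks span no edges. Each core vertex has at most two neighbors in its own class of $G_h$, and hence by (P2) none in the corresponding $C_i$. Thus $\rho\le b-1+(p-1)b|Y|$, and the slope is less than $1/p$.
\end{proof}

The family $\mathcal G$ above is infinite, and the proposition does not decide what happens for finite families. Theorem~\ref{thm:main} also does not contain the results of \cite{YZ} for stars when the relevant star has three or more edges. Finally, our use of compactness gives no explicit bound on the size of the patterns, while Corollary~\ref{cor:book} shows that the block size can be exponential in the order of the forbidden graph.

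\begin{question}
For a finite family $\F$ in Theorem~\ref{thm:main}, how large must the cores and blocks be in terms of the largest order of a graph in $\F$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Alexeev} B. Alexeev, On lengths of rainbow cycles, \emph{Electron. J. Combin.} 13 (2006), R105.
\bibitem{Alon} N. Alon, On a conjecture of Erd\H os, Simonovits, and S\'os concerning anti-Ramsey theorems, \emph{J. Graph Theory} 7 (1983), 91--94.
\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.
\bibitem{Erdos} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{ER} P. Erd\H os and R. Rado, A combinatorial theorem, \emph{J. London Math. Soc.} 25 (1950), 249--255.
\bibitem{ESS} P. Erd\H os, M. Simonovits and V. T. S\'os, Anti-Ramsey theorems, in: \emph{Infinite and Finite Sets}, Vol. II, North-Holland, 1975, 633--643.
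\bibitem{ES} P. Erd\H os and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.
\bibitem{GS} A. Gy\'arf\'as and G. Simonyi, Edge colorings of complete graphs without tricolored triangles, \emph{J. Graph Theory} 46 (2004), 211--216.
\bibitem{JP} T. Jiang and O. Pikhurko, Anti-Ramsey numbers of doubly edge-critical graphs, \emph{J. Graph Theory} 61 (2009), 210--218.
\bibitem{LZ} S. Li and H. Zheng, Anti-Ramsey number for suspension of edge-critical graphs, arXiv:2608.29525.
\bibitem{LLL} W. Liu, H. Lu and X. Luo, Anti-Ramsey number of friendship graphs, arXiv:2411.08475.
\bibitem{LLM} H. Lu, X. Luo and X. Ma, Anti-Ramsey number of intersecting cliques, arXiv:2507.13165.
\bibitem{MN} J. J. Montellano-Ballesteros and V. Neumann-Lara, An anti-Ramsey theorem on cycles, \emph{Graphs Combin.} 21 (2005), 343--354.
\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
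\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.
\bibitem{YZ} L.-T. Yuan and X.-D. Zhang, Anti-Ramsey numbers of graphs with some decomposition family sequences, arXiv:1903.10319.
\bibitem{Zheng} H. Zheng, Anti-Ramsey number of intersecting odd cycles, arXiv:2609.32151.
\end{thebibliography}

\end{document}
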